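\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\SOS}{\mathrm{\Sigma}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Degree Bounds for Generating Non-Linear Interpolants by Semidefinite Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dai, Xia and Zhan showed that, under the Archimedean condition, an interpolant for two contradictory systems of polynomial inequalities is found by a semidefinite program of sufficiently high degree. We determine how high. Fix the number of variables and the number and degree of the constraints. Let $\gamma$ be the margin by which the systems contradict each other, and let $L=\log(1/\gamma)$. If all variables are common, the worst-case degree is $\Theta(L)$ for certificates from quadratic modules and $\Theta(\sqrt L)$ for certificates from cones. If the systems have private variables, it is $\Theta(L^3)$ and $\Theta(L^2)$, respectively. The least degree of a polynomial interpolant, without a certificate, is $\Theta(\sqrt L)$ in the first case and $\Theta(L)$ in the second. Earlier bounds for certified interpolants were polynomial in the inverse of the gap. As a consequence, semidefinite programs of size polynomial in the bit length of the coefficients suffice.

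\medskip\noindent\textbf{Keywords:} Craig interpolant, Positivstellensatz, semidefinite programming, degree bound, rational approximation.
\end{abstract}

\section{Introduction}\label{sec:int}

Many verification tools reason about a program piece by piece, and use Craig interpolants to summarize what one piece guarantees to the next \cite{McM03}. When the program computes with polynomials, the task is to separate the projections of two semi-algebraic systems (SASs) by a formula in their common variables.

Dai, Xia and Zhan \cite{DXZ13} reduced this task to semidefinite programming (SDP). Their main theorem says that if two SASs in the same variables are contradictory and satisfy the Archimedean condition, then $-1$ lies in the quadratic module generated by their constraints. Cutting such an identity into two halves gives an interpolant, so their algorithm, which raises the degree until the SDP is feasible, terminates. Gan et al.\ \cite{Gan20} extended this to systems with private variables, and Wu et al.\ \cite{Wu24} treated certain unbounded systems by homogenization.

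The cost of these algorithms is governed by the degree at which they stop. Korda et al.\ \cite{KLLMN22} bounded this degree, for systems without private variables, by a power of the inverse distance between the two sets. Their argument first constructs a separating polynomial and then certifies it by an effective form of Putinar's theorem. The optimal form of that theorem is now known: a polynomial with minimum $\delta$ needs degree $\Theta(\delta^{-1/2}\log^2(1/\delta))$ in the worst case \cite{Blo26,ZG26}. So a general appeal to it costs a power of the inverse gap, which is exponential in the bit length of the input.

In this paper we show that interpolation is exponentially cheaper than this, and we find the exact order of its cost. Let $\gamma$ be the margin of the contradiction and let $L=\log(1/\gamma)$. A \emph{witness} is a representation of $-1$ as a sum of two parts, one from each system. In a \emph{module witness} the constraints are multiplied by sums of squares. In a \emph{cone witness} the constraints of the same system may also be multiplied with each other. Both kinds are used in \cite{DXZ13}. Table~\ref{tab} gives our result, which is stated formally as Theorem~\ref{thm:main}.

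\begin{table}
\centering
\caption{Worst-case least degree, for a fixed number of variables and a fixed number and degree of constraints.}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
 & ~module witness~ & ~cone witness~ & ~polynomial interpolant~\\ \hline
~common variables only~ & $\Theta(L)$ & $\Theta(\sqrt L)$ & $\Theta(\sqrt L)$\\ \hline
~with private variables~ & $\Theta(L^3)$ & $\Theta(L^2)$ & $\Theta(L)$\\ \hline
\end{tabular}
\end{table}

The first column is the degree at which the algorithms of \cite{DXZ13} and \cite{Gan20} stop. The bounds are uniform in the coefficients and need no regularity assumption. We also examine what remains without the Archimedean condition. If all variables are common, a cone witness exists whenever some polynomial strictly separates the two sets. With one private variable this is false.

\subsubsection{Structure of the paper:}
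Section~\ref{sec:over} explains the idea on an example. Section~\ref{sec:found} states the main theorem and collects the tools. The upper bounds are proved in Section~\ref{sec:common} for common variables and in Section~\ref{sec:private} for private variables, and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:cor} draws the algorithmic consequences and discusses the Archimedean condition. Section~\ref{sec:rel} identifies the earlier ideas that we use, and Section~\ref{sec:con} concludes.

\section{An Overview of Our Approach}\label{sec:over}

Consider the following fragment, in which \texttt{e} is a small constant $\eps>0$.
\begin{verbatim}
    assume(u*u+v*v<=1 && u>=0 && v>=0);
    if (u*v+e*e<=0) error();
\end{verbatim}
The error is unreachable because $u\ge0\wedge v\ge0$ contradicts $-uv-\eps^2\ge0$. The identity $uv+(-uv-\eps^2)=-\eps^2$ gives a cone witness of degree two. A module witness may not use the product $uv$. It must instead supply sums of squares $\sigma_i$ that make
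\[
\sigma_1u+\sigma_2v+\sigma_3(-uv-\eps^2)
\]
negative on the disk. At each point, the weights have to favour a violated constraint.

Our starting point is that \emph{denominators in the common variables are free}. If $q-1$ is a sum of squares in these variables, a representation of $-q$ is as good as one of $-1$. So the weights may be rational functions, and a rational function of degree $O(\log(1/\eps))$ can tell $t\le-\eps$ from $t\ge\eps$. Polynomial weights of the same degree are obtained by clearing denominators. We then show that the resulting inequality has a proof by sums of squares of comparable degree.

Private variables cannot occur in these denominators. For them we cover the space of common variables by boundedly many regions, over each of which one of the two systems is refuted. We then glue the refutations with rational weights. The weights must be accurate enough to suppress the coefficients of a refutation outside its own region, and this accounts for the higher powers of $L$.

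\section{Theoretical Foundations}\label{sec:found}

We write $\SOS$ for the sums of squares of polynomials and $\log$ for the logarithm to base $2$. The norm $\|p\|$ is the sum of the absolute values of the coefficients of $p$. It is submultiplicative and bounds $|p|$ on the unit ball.

A list $G=(g_1,\dots,g_m)$ of polynomials also stands for the SAS $\bigwedge_i g_i\ge0$. Its \emph{cone} $\CC(G)$ consists of the sums $\sum_{\alpha\in\{0,1\}^m}\sigma_\alpha g^\alpha$ with $\sigma_\alpha\in\SOS$. Its \emph{quadratic module} $\MM(G)$ consists of those sums in which only $|\alpha|\le1$ occurs. The \emph{degree} of such a representation is the largest degree of a summand, and its \emph{size} is $\max_\alpha\|\sigma_\alpha\|$. A cone (module) \emph{refutation} of $G$ is a representation of $-1$ in $\CC(G)$ (in $\MM(G)$).

\subsection{Problem Description}

Let $\xx$ be the common variables and let $\yy,\zz$ be the private ones. We consider
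\begin{equation}\label{eq:pair}
\T_1=(b_1,f_1,\dots,f_{s_1})\subset\RR[\xx,\yy],\qquad
\T_2=(b_2,f_{s_1+1},\dots,f_s)\subset\RR[\xx,\zz],
\end{equation}
where $b_1=1-|\xx|^2-|\yy|^2$ and $b_2=1-|\xx|^2-|\zz|^2$. Any two Archimedean systems take this form after we rescale and adjoin redundant ball constraints. Eliminating these constraints again adds at most the degree of their certificates to the degree of a witness. Equations count as two inequalities.

\begin{definition}[Interpolant, witness]
A \emph{polynomial interpolant} is an $h\in\RR[\xx]$ with $h>0$ on $\T_1$ and $h\le0$ on $\T_2$. A \emph{module witness} of degree $D$ is an identity $-1=t_1+t_2$, where $t_1\in\MM(\T_1)\subset\RR[\xx,\yy]$ and $t_2\in\MM(\T_2)\subset\RR[\xx,\zz]$ have representations of degree at most $D$. A \emph{cone witness} is defined in the same way with $\CC$ in place of $\MM$.
\end{definition}

In a witness, $t_1=-1-t_2$ involves only $\xx$. Hence $t_1+\frac12$ is a polynomial interpolant of degree at most $D$, and it is negative on $\T_2$.

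\begin{definition}[Margin]
Let $0<\gamma\le\frac12$. The pair (\ref{eq:pair}) has \emph{margin} $\gamma$ if $\|f_i\|\le1$ for all $i$, and $\min_if_i\le-\gamma$ at every point where $b_1\ge0$ and $b_2\ge0$. The margin of a single system $(b,f_1,\dots,f_s)$, with $b=1-|\vv|^2$, is defined likewise.
\end{definition}

By compactness, every contradictory pair has some margin once the $f_i$ are scaled. Throughout, there are at most $n$ variables and at most $s$ polynomials $f_i$, each of degree at most $d$, and $L=\log(1/\gamma)\ge1$. \emph{The constants in $O(\cdot)$ depend only on $n,s,d$.}

\begin{theorem}[Main theorem]\label{thm:main}
Let the pair (\ref{eq:pair}) have margin $\gamma$.
\begin{enumerate}
\item If there are no private variables, the pair has a module witness of degree $O(L)$, and a cone witness and a polynomial interpolant of degree $O(\sqrt L)$.
\item In general, it has a module witness of degree $O(L^3)$, a cone witness of degree $O(L^2)$, and a polynomial interpolant of degree $O(L)$.
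\item All six bounds are optimal up to a constant factor. For each of them and each sufficiently small $\gamma$, there is a pair with margin $\gamma$ and $n,s,d\le4$ that requires a degree of this order.
\end{enumerate}
\end{theorem}

\subsection{Real Algebraic Geometry}

Besides the Tarski--Seidenberg theorem, we use the following classical facts.
\begin{description}
\item[(F1)] If $G\ge0\wedge e\ne0$ has no real solution, then $-e^{2N}\in\CC(G)$ for some $N$ (Positivstellensatz, \cite[Thm.~4.4.2]{BCR98}).
\item[(F2)] An open (closed) semi-algebraic set is a finite union of sets defined by finitely many strict (non-strict) polynomial inequalities \cite[Thm.~2.7.2]{BCR98}.
\item[(F3)] If $\omega,g$ are continuous semi-algebraic functions on a compact semi-algebraic set and $g$ vanishes wherever $\omega$ does, then $|g|^N\le C|\omega|$ for some $N,C$ (\L ojasiewicz, \cite[Cor.~2.6.7]{BCR98}).
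\item[(F4)] A univariate polynomial $q$ that is non-negative on a closed interval with endpoints $\alpha<\beta$ lies in $\CC(t-\alpha,\beta-t)$ with degree at most $\deg q$. The generator belonging to an infinite endpoint is omitted \cite{PR00}.
\item[(F5)] If $q$ is univariate of degree at most $D$ and $I$ is a compact interval of length $\lambda>0$, then $\max_I|q'|\le(2D^2/\lambda)\max_I|q|$ (Markov). Also $\|q\|\le A^D\max_I|q|$, with $A$ depending only on $I$ \cite{BE95}.
\end{description}

\begin{lemma}\label{lem:stengle}
\begin{enumerate}
\item[(a)] An unsatisfiable system of $O(1)$ non-strict inequalities of degree $O(1)$ in $O(1)$ variables has a cone refutation of degree $O(1)$.
\item[(b)] A system $(b,f_1,\dots,f_s)$ with margin $\gamma$ has a cone refutation of degree $O(1)$ and size $\gamma^{-O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Treat the coefficients $\cc$ of the system $G$ as variables. The set of $\cc$ for which $G$ is unsatisfiable is semi-algebraic. So it is a finite union of sets $\{E\ge0,\ e\ne0\}$, with $E$ a list in $\RR[\cc]$ and $e\in\RR[\cc]$. For each of them, (F1) gives $-e^{2N}\in\CC(E,G)$ in $\RR[\cc,\vv]$. Substitute the actual coefficients and divide by $e^{2N}$.

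(b) The pairs $(\cc,\gamma)$ with $0\le\gamma\le\frac12$, $\|f_i\|\le1$ and $\min_if_i\le-\gamma$ on the ball form a compact semi-algebraic set. By (F2) it is a finite union of sets $\{E\ge0\}$. For each of them, (F1) gives $-\gamma^{2N}\in\CC(E,b,f_1,\dots,f_s)$. After substitution the multipliers have bounded norm, by compactness. Divide by $\gamma^{2N}$. \qed
\end{proof}

\begin{lemma}\label{lem:elem}
\begin{enumerate}
\item[(a)] For every $p$, we have $\|p\|\pm p\in\MM(b)$ with degree at most $2\deg p$ and size $O(1+\deg p)\|p\|$.
\item[(b)] If $q\ge0$ on $[0,1]$ and $\deg q\le D$, then $q\in\MM(t,1-t)$ with degree at most $D+1$ and size $2^{O(D+1)}\|q\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $1-v_i^2=b+\sum_{k\ne i}v_k^2$. Telescoping gives $1-\vv^{2\alpha}\in\MM(b)$, and $2(1\pm\vv^\alpha)=(1\pm\vv^\alpha)^2+(1-\vv^{2\alpha})$. Sum over the monomials of $p$.

(b) Use (F4) and $t(1-t)=t(1-t)^2+t^2(1-t)$. Each summand lies between $0$ and $\|q\|$ on $[0,1]$. So each multiplier is at most $4\|q\|$ on $[\frac14,\frac34]$, and (F5) applies. \qed
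\end{proof}

\begin{lemma}\label{lem:rules}
Let $G$ be a list of $O(1)$ polynomials and let $F$ be a polynomial.
\begin{enumerate}
\item[(a)] Cone refutations of $(G,F)$ and of $(G,-F)$ yield a cone refutation of $G$.
\item[(b)] A cone refutation of $(G,F)$ yields $\sigma\in1+\SOS$ and $t\in\CC(G)$ with $-1=\sigma F+t$.
\end{enumerate}
If the given refutations and $F$ have degree at most $D$, the results have degree $O(D)$. If $\Lambda\ge2$ bounds the given sizes and the norms of $F$ and of the members of $G$, the results have size $\Lambda^{O(1)}$.
\end{lemma}

\begin{proof}
Let $1+t_0+Ft_1=0$ with $t_0,t_1\in\CC(G)$.

(a) If also $1+t_0'-Ft_1'=0$, then $(1+t_0)(1+t_0')+F^2t_1t_1'=0$.

(b) Put $w=1+F^2$ and $\sigma=1+(1+wt_1)^2$. Using $Ft_1=-(1+t_0)$ we get
\[
-1-\sigma F=F^2+(F-1)^2+2wt_0+w^2t_1(1+t_0)\in\CC(G).
\]
The bounds can be read off these formulas. \qed
\end{proof}

\subsection{Rational Approximation}

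A rational function is \emph{regular of degree at most $D$} if it equals $p/q$ with $q\in1+\SOS$ and $\deg p,\deg q\le D$. Regular functions are closed under sums, products and composition. The first function below is a variant of Newman's approximation of the sign \cite{New64}.

\begin{lemma}\label{lem:theta}
Let $0<\eps,\eta\le\frac12$, $J=\lceil\log(1/\eps)\rceil$ and $k=\lceil\log(1/\eta)\rceil$. Put
\[
Z(t)=\prod_{j=0}^J(1+2^jt)^k,\qquad Q(t)=Z(t)^2+Z(-t)^2,\qquad\theta_{\eps,\eta}=Z^2/Q .
\]
Then $\theta=\theta_{\eps,\eta}$ is regular of degree $O(kJ)$, we have $\|Z\|,\|Q\|\le2^{O(kJ^2)}$, and $Q\cdot(\theta-\frac12)\in t\,\SOS$. Moreover,
\begin{equation}\label{eq:theta}
0\le\theta\le1\text{ on }\RR,\qquad\theta\ge\tfrac12\text{ on }[0,\infty),\qquad\theta\le\eta\text{ on }[-2,-\eps].
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $Z^2$ has non-negative coefficients and constant term $1$. Its even part is $Q/2$ and its odd part is $Q\cdot(\theta-\frac12)$. This gives everything except the last inequality. For $t\in[\eps,2]$, all the ratios $|1-2^jt|/(1+2^jt)$ are at most $1$. One of them has $2^jt\in[1,2]$ and is at most $\frac13$. So $\theta(-t)\le9^{-k}\le\eta$. \qed
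\end{proof}

\begin{lemma}\label{lem:mu}
For $B\ge2$ and $0<\delta\le\frac12$ there is an odd regular function $\mu$ of degree $O(1+\log(1/\delta)/\log B)$ with $|\mu|\le4$ on $\RR$ and $\mu\ge1/(2B)$ on $[\delta,1]$.
\end{lemma}

\begin{proof}
Take $\mu(t)=\sum_{i=0}^{J}B^it/(1+B^{2i}t^2)$ with $J=\lceil\log_B(1/\delta)\rceil$. For $t>0$ the $i$-th term is at most $\min(B^it,1/(B^it))$, so the sum is at most $4$. For $t\in[\delta,1]$ some $B^it$ lies in $[1,B]$, and this term is at least $1/(2B)$. \qed
\end{proof}

The next lemma turns a pointwise argument about such functions into a certificate. An \emph{estimate} for a univariate function $\rho$ is a pair $(I,J)$, where $I$ is an open interval, $J$ is a closed interval, and $\rho(I)\subseteq J$. Both intervals may be unbounded.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $G\subset\RR[\vv]$ be a list, let $a_1,\dots,a_m$ be regular functions of $\vv$, and let $R\in\RR[w_1,\dots,w_m]$. Assume that the number of variables, the length of $G$, the number $m$ and the degrees of all these objects are $O(1)$. Let $\rho_1,\dots,\rho_m$ be univariate regular functions of degree at most $D$, where $D\ge1$, each given with $O(1)$ estimates.

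Suppose that $R(\ww)<0$ whenever $G(\vv)\ge0$ and, for every $i$, we have $w_i\in J$ for each given estimate $(I,J)$ of $\rho_i$ with $a_i(\vv)\in I$. Write
\[
R\bigl(\rho_1(a_1),\dots,\rho_m(a_m)\bigr)=F/q,\qquad q\in1+\SOS,\quad\deg F,\deg q=O(D).
\]
Then $(G,F)$ has a cone refutation of degree $O(D)$.
\end{lemma}

\begin{proof}
For each $i$, the endpoints of the intervals $I$ cut $\RR$ into $O(1)$ closed cells of positive length. A condition ``$a_i$ lies in a given cell'' amounts to at most two polynomial inequalities of degree $O(1)$. By $O(1)$ applications of Lemma~\ref{lem:rules}(a), it suffices to refute $(G,G',F)$ with degree $O(D)$, where $G'$ expresses $a_i\in I_i'$ for all $i$ and for an arbitrary choice of cells $I_i'$.

For each estimate $(I,J)$ of $\rho_i$, either $I_i'\subseteq\overline I$ or $I_i'\cap I=\emptyset$. Let $G''$ be the list of linear inequalities that express $w_i\in J$ for all estimates of the first kind. By hypothesis, the system $(G,G',G'',R)$ in the variables $(\vv,\ww)$ is unsatisfiable. By Lemma~\ref{lem:stengle}(a) it has a refutation of degree $O(1)$. Substitute $w_i=\rho_i(a_i)$ into this refutation.

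The generator $R$ becomes $F/q$. If $\ell(w_i)$ is a member of $G''$, then $\ell(\rho_i(t))\ge0$ on $I_i'$ by continuity. Apply (F4) to its numerator and put $t=a_i$. This writes $\ell(\rho_i(a_i))$ as an element of $\CC(G')$ divided by an element of $1+\SOS$, both of degree $O(D)$. Clearing denominators now gives $-q'\in\CC(G,G',F)$ with degree $O(D)$, for some $q'\in1+\SOS$. Add $q'-1$. \qed
\end{proof}

\section{Synthesizing Interpolants over Common Variables}\label{sec:common}

In this section $\yy$ and $\zz$ are absent, so $b_1=b_2=b$.

\subsection{Module Witnesses}

Here a module witness is just a module refutation of the union of the two systems. The following theorem is therefore an effective form of the main theorem of \cite{DXZ13}. Its bound on the size is needed in Section~\ref{sec:private}.

\begin{theorem}\label{thm:module}
A system $(b,f_1,\dots,f_s)$ with margin $\gamma$ has a module refutation of degree $O(L)$ and size $2^{O(L^2)}$.
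\end{theorem}

\begin{proof}
Take $\theta$ and $Q$ from Lemma~\ref{lem:theta} with $\eps=\gamma/2$ and $\eta=1/(4s)$. Put
\[
g_i=-f_i-\frac\gamma2,\qquad q=\prod_{i=1}^sQ(g_i),\qquad F=q\sum_{i=1}^s\bigl(\eta-\theta(g_i)\bigr).
\]
All polynomials and representations below have degree $O(L)$ and norm or size $2^{O(L^2)}$. This follows from the lemmas cited, each of which is applied $O(1)$ times.

By (\ref{eq:theta}), the polynomial $Q(-t-\frac\gamma2)\bigl(\eta-\theta(-t-\frac\gamma2)\bigr)$ is non-negative on $[0,1]$. Apply Lemma~\ref{lem:elem}(b) and put $t=f_i$. Since $1-f_i\in\MM(b)$ by Lemma~\ref{lem:elem}(a), and $Q\in\SOS$, we obtain
\begin{equation}\label{eq:Fmod}
F\in\MM(b,f_1,\dots,f_s).
\end{equation}

Next, for each $i$,
\[
-\frac q4=F+q\Bigl(\theta(g_i)-\frac12\Bigr)+\sum_{j\ne i}q\,\theta(g_j).
\]
The middle term lies in $g_i\SOS$, the last sum lies in $\SOS$, and $q\in1+\SOS$. So $(F,g_i)$ has a cone refutation. The system $(b,-g_1/2,\dots,-g_s/2)$ has margin $\gamma/4$, so it has a cone refutation by Lemma~\ref{lem:stengle}(b). Eliminating $g_s,\dots,g_1$ in turn by Lemma~\ref{lem:rules}(a), we get a cone refutation of $(b,F)$.

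Lemma~\ref{lem:rules}(b) now gives $-1=\sigma F+t$ with $\sigma\in\SOS$ and $t\in\CC(b)=\MM(b)$. Together with (\ref{eq:Fmod}), this is the required refutation. \qed
\end{proof}

\subsection{Cone Witnesses}

A cone refutation of bounded degree always exists, but it contains products of constraints from both systems and so is not a witness. We first note that a certified separator is enough.

\begin{lemma}\label{lem:glue}
Let $G_1,G_2\subset\RR[\xx]$ be lists of $O(1)$ polynomials, and let $\deg h\le D$. If $(G_1,-h)$ and $(G_2,h)$ have cone refutations of degree at most $D$, then $G_1,G_2$ have a cone witness of degree $O(D)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rules}(b), $\sigma_1h=1+t_1$ and $-\sigma_2h=1+t_2$, with $\sigma_i\in1+\SOS$ and $t_i\in\CC(G_i)$. Hence $\sigma_2(1+t_1)+\sigma_1(1+t_2)=0$, that is,
\[
-2=(\sigma_2-1+\sigma_2t_1)+(\sigma_1-1+\sigma_1t_2).\eqno\qed
\]
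\end{proof}

\begin{theorem}\label{thm:cone}
A pair with margin $\gamma$ and no private variables has a cone witness, and hence a polynomial interpolant, of degree $O(\sqrt L)$.
\end{theorem}

\begin{proof}
Put $g_i=(f_i+\gamma/2)/2$, so that $\|g_i\|\le\frac58$. The system $(b,g_1,\dots,g_s)$ is unsatisfiable. By Lemma~\ref{lem:stengle}(a) there is an identity $\sum_ke_k=0$ of degree $O(1)$ with $O(1)$ terms. Here $e_1\in1+\SOS$, and every other $e_k$ is a sum of squares times a product of generators. Squaring gives
\[
\sum_{k\ne l}\frac{e_ke_l}{N}=-1,\qquad N=\sum_ke_k^2\in1+\SOS .
\]
Rename these fractions $a_1,\dots,a_{M-1}$, where $M=O(1)$. At every point, $|a_k|\le\frac12$ for all $k$, and $a_k<-1/M$ for some $k$. Each fraction has the form $a_k=\sigma_kA_kB_k/N$. Here $\sigma_k\in\SOS$, $A_k$ is a product of distinct $g_i$ with $i\le s_1$, and $B_k$ is a product of the remaining generators.

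Let $\delta=\frac14(\gamma/4)^s$ and $p_k=A_k-2\delta$. On $\T_1$ we have $4\delta\le A_k\le1$. On $\T_2$ we have $B_k\ge0$, so $a_k<0$ forces $-\frac58\le A_k<0$. Thus
\begin{equation}\label{eq:pk}
p_k\in(\delta,1)\text{ on }\T_1,\qquad p_k\in(-1,-\delta)\text{ on }\T_2\cap\{a_k<0\}.
\end{equation}

Take $\mu$ from Lemma~\ref{lem:mu} with $B=2^{\sqrt L}$. It has degree $O(\sqrt L)$. Choose $j=O(\sqrt L)$ with
\begin{equation}\label{eq:j}
(1+1/M)^{2j}>8MB\,\bigl(1+1/(2M)\bigr)^{2j},
\end{equation}
and put $W(t)=(1-t)^{2j}$ and $H=\sum_kW(a_k)\,\mu(p_k)$. We use only the following estimates:
\begin{itemize}
\item $\mu\le4$ on $\RR$, $\ \mu\ge1/(2B)$ on $(\delta,1)$, and $\mu\le-1/(2B)$ on $(-1,-\delta)$;
\item $W\ge4^{-2j}$ on $(-\infty,\frac34)$, $\ W\ge(1+1/M)^{2j}$ on $(-\infty,-1/M)$, and $W\le(1+1/(2M))^{2j}$ on $(-1/(2M),1)$.
\end{itemize}
On $\T_1$ every term of $H$ is positive, by (\ref{eq:pk}). On $\T_2$ the terms with $a_k\le-1/(2M)$ are negative, and one of them is at most $-(1+1/M)^{2j}/(2B)$. Each remaining term is at most $4(1+1/(2M))^{2j}$. So $H<0$ on $\T_2$ by (\ref{eq:j}).

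Write $H=h/q$ with $q\in1+\SOS$ and degrees $O(\sqrt L)$. Lemma~\ref{lem:transfer} gives cone refutations of $(\T_1,-h)$ and $(\T_2,h)$ of degree $O(\sqrt L)$, and Lemma~\ref{lem:glue} completes the proof. \qed
\end{proof}

\section{Synthesizing Interpolants with Private Variables}\label{sec:private}

We begin with the covering announced in Section~\ref{sec:over}. It is used only in the proof and need not be computed.

\begin{lemma}\label{lem:cover}
Let the pair (\ref{eq:pair}) have margin $\gamma$. There are $K,m=O(1)$, a number $\kappa=\gamma^{O(1)}\le\gamma/4$, polynomials $u_{kj}\in\RR[\xx]$ $(k\le K,\ j\le m)$ of degree $O(1)$ and norm at most $\frac12$, and indices $\iota(k)\in\{1,2\}$, with the following properties.
\begin{enumerate}
\item[(i)] For every $\xx$ with $|\xx|\le1$ there is a $k$ with $u_{kj}(\xx)\ge4\kappa$ for all $j$.
\item[(ii)] At every point where $b_{\iota(k)}\ge0$ and $u_{kj}>0$ for all $j$, some $f_i$ of $\T_{\iota(k)}$ is less than $-\gamma/2$.
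\end{enumerate}
\end{lemma}

\begin{proof}
Treat $\gamma$ and the coefficients $\cc$ as variables. For $\iota=1,2$, let $Y_\iota$ be the set of $(\cc,\gamma,\xx)$ for which some value of the private variables satisfies $b_\iota\ge0$ and $f_i\ge-\gamma/2$ for all $f_i$ of $\T_\iota$. This set is semi-algebraic, and it is closed because the private variables are bounded. By (F2), the complements of $Y_1$ and $Y_2$ are finite unions of sets $\{u_{k1}>0,\dots,u_{km}>0\}$. Let $\iota(k)$ record the complement to which the $k$-th set belongs. This gives (ii).

Let $E$ be the compact set of $(\cc,\gamma,\xx)$ such that $|\xx|\le1$, $0\le\gamma\le\frac12$, $\|f_i\|\le1$, and $\min_if_i\le-\gamma$ wherever $b_1,b_2\ge0$. Scale the $u_{kj}$ so that, as polynomials in $\xx$, they have norm at most $\frac12$ for all parameters occurring in $E$. A point of $E$ with $\gamma>0$ cannot lie in both $Y_1$ and $Y_2$. So $\omega=\max(0,\max_k\min_ju_{kj})$ vanishes on $E$ only where $\gamma=0$. By (F3), $\omega\ge\gamma^N/C$ on $E$. Since $\gamma\le\frac12$, a fixed power $\kappa$ of $\gamma$ satisfies (i). \qed
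\end{proof}

For $\theta=\theta_{\eps,\eta}$ with $\eps<\kappa$, define the weights
\[
\lambda_k=\prod_{j=1}^m\theta(u_{kj}-3\kappa).
\]
On the unit ball, the estimates $0\le\theta\le1$ on $\RR$, $\theta\ge\frac12$ on $(0,\infty)$ and $\theta\le\eta$ on $(-2,-\eps)$ give $\lambda_k\ge0$ and
\begin{equation}\label{eq:lambda}
\lambda_k\ge2^{-m}\ \text{ if all }u_{kj}\ge4\kappa,\qquad\lambda_k\le\eta\ \text{ if some }u_{kj}<2\kappa .
\end{equation}

\begin{theorem}\label{thm:private}
A pair with margin $\gamma$ has a polynomial interpolant of degree $O(L)$, a cone witness of degree $O(L^2)$, and a module witness of degree $O(L^3)$.
\end{theorem}

\begin{proof}
\emph{The interpolant.} Take $\eps=\kappa/2$ and $\eta=2^{-m-1}/K$. Consider a point of $\T_1$. If $\iota(k)=1$, then some $u_{kj}\le0$ by (ii), and so $\lambda_k\le\eta$. The index $k$ given by (i) therefore has $\iota(k)=2$, and $\lambda_k\ge2^{-m}$. Hence
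\[
\sum_{\iota(k)=2}\lambda_k-\sum_{\iota(k)=1}\lambda_k
\]
is positive on $\T_1$, and by symmetry it is negative on $\T_2$. Its numerator has degree $O(L)$.

\smallskip
\emph{Local refutations.} We construct both kinds of witness at once. Let $\mathcal K$ stand for $\CC$ or $\MM$. By (ii), the system $(\T_{\iota(k)},u_{k1}-\kappa,\dots,u_{km}-\kappa)$ has margin $\kappa$. Apply Lemma~\ref{lem:stengle}(b) if $\mathcal K=\CC$, and Theorem~\ref{thm:module} if $\mathcal K=\MM$. We obtain
\begin{equation}\label{eq:local}
-1=\sum_{\beta\subseteq\{1,\dots,m\}}t_{k\beta}\,p_{k\beta},\qquad p_{k\beta}=\prod_{j\in\beta}(u_{kj}-\kappa),
\end{equation}
where $t_{k\beta}\in\mathcal K(\T_{\iota(k)})$ has degree $O(L)$ and $\|t_{k\beta}\|\le\Lambda$. We may take $\Lambda\ge1/\gamma$ with
\[
\log\Lambda=O(L)\ \text{ if }\mathcal K=\CC,\qquad\log\Lambda=O(L^2)\ \text{ if }\mathcal K=\MM .
\]

\smallskip
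\emph{Removing the private variables.} Now take $\eps=\kappa^m/2$ and $\eta=2^{-2m-3}/(K\Lambda)$. Then $\theta$ has degree $O(D)$, where $D=L\log\Lambda$. Put $r(t)=(1+t^2)\,\theta(-t)$. For $t\le0$ we have $r(t)\ge(1+t^2)/2\ge|t|$. So $r(t)$ and $t+r(t)$ are non-negative on $\RR$, and by (F4) each is a sum of squares divided by $Q(t)$. Define
\[
c_k=-1+\Lambda\sum_{\beta\ne\emptyset}r(p_{k\beta}).
\]
This is a function of $\xx$ alone. By (\ref{eq:local}),
\[
c_k=t_{k\emptyset}+\sum_{\beta\ne\emptyset}\Bigl[t_{k\beta}\bigl(p_{k\beta}+r(p_{k\beta})\bigr)+r(p_{k\beta})\,(\Lambda-t_{k\beta})\Bigr],
\]
and $\Lambda-t_{k\beta}\in\MM(b_{\iota(k)})$ by Lemma~\ref{lem:elem}(a).

Let $H=\sum_k\lambda_kc_k$, and let $q\in\RR[\xx]$ be the product of all the $Q(p_{k\beta})$ and all the $Q(u_{kj}-3\kappa)$. Then $q\in1+\SOS$, and
\begin{equation}\label{eq:split}
F:=qH\in\mathcal K(\T_1)+\mathcal K(\T_2)\quad\text{with degree }O(D).
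\end{equation}

\smallskip
\emph{Gluing.} We claim that $H<0$ for $|\xx|\le1$. Besides the estimates behind (\ref{eq:lambda}), we use only that $0\le r\le2$ on $(-1,1)$ and $r\le2\eta$ on $(\eps,1)$. Note that $|p_{k\beta}|<1$ for $\beta\ne\emptyset$.
\begin{itemize}
\item If all $u_{kj}\ge2\kappa$, then $p_{k\beta}>\eps$. So $c_k\le-1+2^{m+1}\Lambda\eta\le-\frac12$, and $\lambda_kc_k\le0$.
\item Otherwise $\lambda_k\le\eta$ and $c_k\le2^{m+1}\Lambda$. So $\lambda_kc_k\le2^{-m-2}/K$.
\end{itemize}
For the index given by (i) we have $\lambda_kc_k\le-2^{-m-1}$. Hence $H\le-2^{-m-2}$, as claimed.

Let $b_0=1-|\xx|^2$. By Lemma~\ref{lem:transfer}, applied in $\RR[\xx]$, the system $(b_0,F)$ has a cone refutation of degree $O(D)$. By Lemma~\ref{lem:rules}(b), $-1=\sigma F+t$, where $\sigma$ is a sum of squares in $\xx$ and $t\in\MM(b_0)$. Since $b_0=b_1+|\yy|^2$, we have $t\in\MM(\T_1)$. By (\ref{eq:split}) this identity is a witness of degree $O(L\log\Lambda)$. \qed
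\end{proof}

Theorems \ref{thm:module}, \ref{thm:cone} and \ref{thm:private} prove parts 1 and 2 of Theorem~\ref{thm:main}.

\section{Optimality of the Bounds}\label{sec:lower}

We now prove part 3. In this section $\eps>0$ is sufficiently small, $\ell=\log(1/\eps)$, and $c$ denotes positive absolute constants.

\subsection{Three Lemmas on Polynomials}

The first lemma says that a polynomial of low degree is dominated, at some scale, by a single monomial.

\begin{lemma}\label{lem:dom}
Let $m_\beta\ge0$ for $\beta\in\NN^2$, with finitely many and at least one of them nonzero. For $r\in(0,\infty)^2$ let $\Phi(r)=\max_\beta m_\beta r^\beta$, and let $\alpha(r)$ be a maximizer. Let $B\ge16$, $\varrho>0$ and $N\ge1$. Then some point $r$ of the grid $\{(\varrho B^{-i},\varrho B^{-j}):0\le i,j\le N+1\}$ satisfies
\[
|\alpha(r)|\ge\frac N4\qquad\text{or}\qquad\sum_{\beta\ne\alpha(r)}m_\beta r^\beta<\frac{16}B\,\Phi(r).
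\]
\end{lemma}

\begin{proof}
Suppose that $|\alpha|<N/4$ on the whole grid. Comparing the maximizers at two points with the same $r_2$ shows that $\alpha_1$ is monotone in $r_1$. So $\alpha_1$ changes fewer than $N/4$ times along a row. The same holds for $\alpha_2$ along a column. Each change involves two points, and there are $N^2$ interior points. Hence there is an interior point $r$ at which $\alpha_1$ agrees with its values at the two horizontal neighbours and $\alpha_2$ agrees with its values at the two vertical ones.

Put $\alpha=\alpha(r)$ and $r^\pm=(B^{\pm1}r_1,r_2)$. For every $\beta$,
\[
B^{\pm\beta_1}m_\beta r^\beta\le\Phi(r^\pm)\le B^{\pm\alpha_1}\Phi(r).
\]
With the same argument in the second coordinate, $m_\beta r^\beta\le B^{-|\beta-\alpha|_\infty}\Phi(r)$. Finally, $\sum_{k\ge1}8kB^{-k}=8B/(B-1)^2<16/B$. \qed
\end{proof}

\begin{lemma}\label{lem:quad}
Let $P=\sum_\beta c_\beta u^{\beta_1}v^{\beta_2}$ be nonzero. Suppose that for all $u,v\in[\eps,\sqrt\eps]$ we have $P(u,v)\ge0$, while $P(u,-v)$, $P(-u,v)$ and $P(-u,-v)$ are $\le0$. Then
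\[
\deg P\ge c\,\ell\qquad\text{and}\qquad\max_\beta|c_\beta|\,\eps^{|\beta|/4}\ge2^{c\ell^2}|P(\eps,-\eps)| .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dom} with $m_\beta=|c_\beta|$, $B=16$, $\varrho=\sqrt\eps$ and $N=\lfloor(\ell-2)/8\rfloor-1$. The grid lies in $[2\eps,\sqrt\eps]^2$. In the second alternative, $P$ would have the sign of a single monomial at the four points $(\pm r_1,\pm r_2)$. The product of the four values would then be positive, contrary to the hypothesis. So $\alpha=\alpha(r)$ satisfies $|\alpha|\ge N/4$ at some grid point $r$. This proves the first claim. For the second,
\[
m_\alpha\eps^{|\alpha|/4}\ge\eps^{-|\alpha|/4}\,\Phi(r)\ge\eps^{-N/16}\,\Phi(2\eps,2\eps),
\]
and $|P(\eps,-\eps)|\le\Phi(2\eps,2\eps)\sum_\beta2^{-|\beta|}=4\Phi(2\eps,2\eps)$. \qed
\end{proof}

The third lemma is Newman's lower bound argument \cite{New64}.

\begin{lemma}\label{lem:newman}
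Let $U\ne0$ be a univariate polynomial and let $\Lambda>1$. If $|U(\xi)|\ge\Lambda|U(-\xi)|$ for all $\xi\in[\eps,\sqrt\eps]$, then $\deg U\ge c\,\ell\log\Lambda$.
\end{lemma}

\begin{proof}
For $a\in\mathbb C$ and $\xi>0$ we have $|\xi-a|/|\xi+a|\le(\xi+|a|)/\bigl|\xi-|a|\bigr|$. The logarithm of the right-hand side is non-negative, and its integral over $(0,\infty)$ against $d\xi/\xi$ is at most $\pi^2/2$. Summing over the roots of $U$ gives
\[
\tfrac12\ln(1/\eps)\ln\Lambda\le\int_\eps^{\sqrt\eps}\ln\Bigl|\frac{U(\xi)}{U(-\xi)}\Bigr|\frac{d\xi}\xi\le\frac{\pi^2}2\deg U.\eqno\qed
\]
\end{proof}

\subsection{The Extremal Examples}

We omit the ball constraints from the lists. In each example, the margin is at least $\eps^4/48$ once the $f_i$ are divided by $3$. So for a given $\gamma$ we take $\eps=(48\gamma)^{1/4}$, and then $\ell=\Theta(L)$. The letter $D$ denotes the degree of a given witness or interpolant.

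\begin{example}[Common variables, module witness]\label{ex:A}
Let $\T_1=(u,v)$ and $\T_2=(-uv-\eps^2)$. If $u,v>-\eps^2/4$, then $-uv-\eps^2<-3\eps^2/4$. This gives the margin.

A module witness gives $P+\sigma_3(-uv-\eps^2)\le-1$ on the disk, where $P=\sigma_1u+\sigma_2v$. So $P\le-1$ at points of the disk with $uv\le-\eps^2$. Also $P\ge0$ for $u,v\ge0$, and $P\le0$ for $u,v\le0$. By Lemma~\ref{lem:quad}, $D\ge c\,\ell$. \qed
\end{example}

\begin{example}[Common variables, interpolant and cone witness]\label{ex:B}
Let
\[
\T_1=(u-\eps,\ v-\eps),\qquad\T_2=\bigl((t-\tfrac14)u-\eps,\ (-t-\tfrac14)v-\eps\bigr).
\]
If all four polynomials exceeded $-\eps/2$, we would have $u,v>0$ and hence $\frac14<t<-\frac14$. This gives the margin.

Let $I_1=[\frac38,\frac12]$, $I_2=[-\frac12,-\frac38]$ and $I_3=[-\frac18,\frac18]$. For $r\in[8\eps,\frac12]^2$ and $t_j\in I_j$, the points $(t_j,r_1,r_2)$ satisfy $\T_1$, and the points
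\[
(t_1,r_1,-r_2),\qquad(t_2,-r_1,r_2),\qquad(t_3,-r_1,-r_2)
\]
satisfy $\T_2$. Let $h=\sum_\beta c_\beta(t)u^{\beta_1}v^{\beta_2}$ be an interpolant of degree $D\ge1$, and let $A\ge2$ satisfy (F5) for all three intervals. Apply Lemma~\ref{lem:dom} with $m_\beta=\|c_\beta\|$, $B=16A^D$, $\varrho=\frac12$ and $N=4D+1$. The first alternative is impossible. So there are a grid point $r$ and an exponent $\alpha$ with
\[
\sum_{\beta\ne\alpha}m_\beta r^\beta<A^{-D}m_\alpha r^\alpha .
\]
Choose $t_j\in I_j$ with $|c_\alpha(t_j)|\ge A^{-D}m_\alpha$. At the points $(t_j,\pm r_1,\pm r_2)$, the polynomial $h$ has the sign of its $\alpha$-term.

If the grid lay in $[8\eps,\frac12]^2$, the cases $j=1,2,3$ would force $\alpha_2$, $\alpha_1$ and $\alpha_1+\alpha_2$ all to be odd. Therefore $\frac12B^{-(4D+2)}<8\eps$, which means $D\ge c\sqrt\ell$. The same bound follows for cone witnesses. \qed
\end{example}

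\begin{example}[Private variables, interpolant]\label{ex:C}
Let $\T_1=(u,v)$ and $\T_2=(-z_1^2u-z_2^2v-\eps/4)$, with $z_1,z_2$ private. If $u,v>-\eps/8$, the last polynomial is at most $-\eps/8$. This gives the margin.

Taking $(z_1,z_2)=(\frac12,0)$ or $(0,\frac12)$, we see that the projection of $\T_2$ contains every $(u,v)$ with $u^2+v^2\le\frac34$ and $\min(u,v)\le-\eps$. So Lemma~\ref{lem:quad} applies to every interpolant, and $D\ge c\,\ell$. \qed
\end{example}

The last two examples have one common variable $x$, and $\T_2=(-x-\eps)$. Given a witness, put $h=t_1\in\RR[x]$. Then $h\le-1$ on $[-1,-\eps]$. We may assume $16D^2\eps^{1/4}\le1$, since otherwise $D$ is exponential in $\ell$. We let $\xi$ range over $[\eps,\sqrt\eps]$, and use the following consequence of Markov's inequality for polynomials $S(w)$ of degree at most $D$:
\begin{equation}\label{eq:markov}
|S(0)|\le2\max_{[w_0,1/2]}|S|\qquad\text{if }0\le w_0\le1/(8D^2).
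\end{equation}

\begin{example}[Private variables, cone witness]\label{ex:D}
Let $\T_1=(x(w^2+x^2))$, with $w$ private. If $x\le-\eps/2$, this polynomial is at most $-\eps^3/8$. Otherwise $-x-\eps<-\eps/2$. This gives the margin.

A cone witness gives $h(x)\ge S(x,w)\,x(w^2+x^2)$ on the disk, where $\deg S\le D$ and $S\ge0$ on the disk. Evaluating at $(-\xi,0)$, and applying (\ref{eq:markov}) at $x=\xi$ with $w_0=1/(8D^2)$, we get
\[
S(-\xi,0)\ge|h(-\xi)|/\xi^3,\qquad S(\xi,0)\le128D^4\,h(\xi)/\xi .
\]
So $U(x)=S(-x,0)\,h(x)$ is nonzero and satisfies the hypothesis of Lemma~\ref{lem:newman} with $\Lambda=1/(128D^4\eps)\ge\eps^{-1/2}$. Hence $D\ge c\,\ell^2$. \qed
\end{example}

\begin{example}[Private variables, module witness]\label{ex:E}
Let $(p_1,p_2,p_3)=(u,v,-uv-\eps^2)$ and $\T_1=(f_1,f_2,f_3)$, where
\[
f_i=x\,(w^2+x\,p_i)
\]
and $w,u,v$ are private. If $x\le-\eps/2$, then $f_i\le x^2p_i$, and $\min_if_i\le-\eps^4/16$ by Example~\ref{ex:A}. This gives the margin.

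A module witness gives $h(x)\ge\sum_i\sigma_i(x,w,u,v)f_i$ on the ball. Put
\[
P_x(u,v)=\sigma_1(x,0,u,v)\,u+\sigma_2(x,0,u,v)\,v=\sum_\beta c_\beta(x)u^{\beta_1}v^{\beta_2},
\]
and let $V(x)=\sum_\beta c_\beta(x)^2\eps^{|\beta|/2}$. This is a polynomial of degree at most $2D$.

At $x=-\xi$ and $w=0$ we have $\xi^2(P_{-\xi}+\sigma_3p_3)\le h(-\xi)<0$. As in Example~\ref{ex:A}, Lemma~\ref{lem:quad} applies to $P_{-\xi}$, and $|P_{-\xi}(\eps,-\eps)|\ge|h(-\xi)|$. Thus
\begin{equation}\label{eq:Vneg}
V(-\xi)\ge2^{c\ell^2}h(-\xi)^2 .
\end{equation}

At $x=\xi$, for $|u|,|v|\le\frac12$ and $2\sqrt\xi\le w\le\frac12$, we have $f_i\ge\xi^2$ for all $i$. Hence $0\le\sigma_i\le h(\xi)/\eps^2$ there. Since $2\sqrt\xi\le1/(8D^2)$, inequality (\ref{eq:markov}) gives $|P_\xi|\le2h(\xi)/\eps^2$ on $[-\frac12,\frac12]^2$. Repeated use of Markov's inequality gives $|c_\beta(\xi)|\le(2D^2)^{|\beta|}\cdot2h(\xi)/\eps^2$. As $2D^2\eps^{1/4}\le\frac18$, we conclude that
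\begin{equation}\label{eq:Vpos}
V(\xi)\le8\eps^{-4}h(\xi)^2 .
\end{equation}

By (\ref{eq:Vneg}) and (\ref{eq:Vpos}), $U(x)=V(-x)h(x)^2$ is nonzero and satisfies the hypothesis of Lemma~\ref{lem:newman} with $\log\Lambda\ge c\,\ell^2-4\ell-3$. Since $\deg U\le4D$, we get $D\ge c\,\ell^3$. \qed
\end{example}

This completes the proof of Theorem~\ref{thm:main}.

\section{Correctness and Complexity Analysis}\label{sec:cor}

\subsection{The Algorithm}

None of the constructions above has to be carried out. They only show that the SDP in Algorithm~\ref{alg} becomes feasible early. As in \cite{DXZ13}, we assume that SDPs are solved exactly.

\begin{algorithm}[ht]
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{a contradictory pair $\T_1,\T_2$ as in (\ref{eq:pair}), and $\mathcal K\in\{\MM,\CC\}$}
\Output{an interpolant}
\For{$D=2,4,8,\dots$}{
search by SDP for $t_i\in\mathcal K(\T_i)$ of degree at most $D$ with $t_1+t_2=-1$\;
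\lIf{they exist}{\KwRet $t_1+\frac12>0$}
}
\caption{The witness search of \cite{DXZ13,Gan20}, with doubling of the degree}\label{alg}
\end{algorithm}

The SDP of degree $D$ has $O(1)$ blocks of order $O(D^n)$, and $O(D^n)$ equations. By Theorem~\ref{thm:main}, only SDPs of size $L^{O(1)}$ are ever posed.

\begin{corollary}\label{cor:bits}
Fix $n,s,d$. Suppose that a contradictory pair (\ref{eq:pair}) has rational coefficients of at most $\tau$ bits. Then the upper bounds of Theorem~\ref{thm:main} hold with $\tau$ in place of $L$, and they remain optimal for $n,s,d\ge4$. In particular, Algorithm~\ref{alg} stops after $O(\log(2\tau))$ SDPs, each of size polynomial in $\tau$.
\end{corollary}

\begin{proof}
Scale the $f_i$ to norm at most $1$. The coefficients $\cc$ then have $O(\tau)$ bits. Let $\gamma^*>0$ be the minimum of $\max_i(-f_i)$ on $\{b_1,b_2\ge0\}$. By quantifier elimination, the graph of $\cc\mapsto\gamma^*$ is described by a fixed finite family of integer polynomials in $(\cc,\gamma)$. For given $\cc$ it consists of one point. So $\gamma^*$ is a root of a member of the family that does not vanish identically in $\gamma$. Cauchy's root bound gives $\gamma^*\ge2^{-O(\tau)}$. For optimality, let $\eps$ be a power of $\frac12$ in Section~\ref{sec:lower}. \qed
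\end{proof}

\subsection{Discussions}

Can the Archimedean condition be dropped? A polynomial interpolant need not exist without it \cite{Bro88,AAB99}. So the most one can ask is that a witness exists whenever a separating polynomial does. For module witnesses this fails by an example in \cite{DXZ13}. For cone witnesses the answer depends on the private variables.

\begin{proposition}\label{prop:unb}
\begin{enumerate}
\item[(a)] Arbitrary systems $G_1,G_2\subset\RR[\xx]$ of non-strict inequalities have a cone witness if and only if some polynomial is positive on $G_1$ and negative on $G_2$.
\item[(b)] This fails when one private variable is allowed, even a bounded one.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A witness gives the separator $t_1+\frac12$. Conversely, given a separator $h$, (F1) refutes $(G_1,-h)$ and $(G_2,h)$, and Lemma~\ref{lem:glue} applies.

(b) Let $x,x'$ be common and let $w$ be private. Take
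\[
G_1=\bigl(1-x^2-w^2,\ x(w^2+x^2),\ x'^2\bigr),\qquad G_2=\bigl(1-x^2,\ -xx'^2-1\bigr).
\]
The polynomial $xx'^2+\frac12$ is positive on $G_1$ and negative on $G_2$. Substituting $x'=\eps^{-1/2}$ into a cone witness would give witnesses of one fixed degree for Example~\ref{ex:D}, for all $\eps$. This is impossible. \qed
\end{proof}

\section{Related Work}\label{sec:rel}

The existence of module witnesses is due to Dai, Xia and Zhan \cite{DXZ13} for common variables, and to Gan et al.\ \cite{Gan20} for private variables. The latter statement is also a case of the sparse Positivstellensatz \cite{Las06}. The known quantitative results for certified separation \cite{KLLMN22} and for sparse certificates \cite{KMR24} are polynomial in the inverse gap.

The closest work in technique is that of Zhao and Gan \cite{ZG26}. They prove the optimal bound for Putinar certificates on a non-empty set, which was also announced by Blomenhofer et al.\ \cite{Blo26}. Their proof contains several ingredients that appear here:
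\begin{itemize}
\item Stengle certificates of bounded degree and polynomial size, as in Lemma~\ref{lem:stengle}(b);
\item the use of Newman's function to remove products of generators, at size $2^{O(L^2)}$;
\item a size lower bound of the same order as the second claim of Lemma~\ref{lem:quad}.
\end{itemize}
Theorem~\ref{thm:module} should be regarded as a close relative of their argument. They pass through analytic certificates, whose truncation costs a degree logarithmic in the size, whereas our certificates stay polynomial and have degree $O(L)$. Their main theorems do not concern the splitting of a refutation between two systems, which is the subject of the other five entries of Table~\ref{tab}. The polynomial $x(w^2+x^2)$ of Example~\ref{ex:D} is used for a different lower bound in \cite{Blo26}, and Example~\ref{ex:E} resembles the extremal modules of \cite{Blo26,ZG26}.

Uniform degree bounds for the Positivstellensatz and the rule for case distinctions in Lemma~\ref{lem:rules}(a) are standard; see Lombardi, Perrucci and Roy \cite{LPR20}. Lemma~\ref{lem:rules}(b) is an explicit form of the familiar fact that cones and modules with two generators behave alike \cite{JP01,ZG26}. Proposition~\ref{prop:unb}(a) follows easily from it and may be folklore.

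Combining several sign conditions into one polynomial by rational approximation is an idea of Beigel, Reingold and Spielman \cite{BRS95}. Sherstov \cite{She13} showed that it is essentially optimal for intersections of halfspaces. The bound $\Theta(L)$ for bare interpolants is a semi-algebraic analogue of these results. The sign patterns behind Examples \ref{ex:B} and \ref{ex:C} are the classical obstructions to separation studied by Br\"ocker \cite{Bro88} and by Acquistapace, Andradas and Broglia \cite{AAB99}, which we make quantitative. Example~\ref{ex:A} is a bounded version of the counterexample in \cite{DXZ13}.

\section{Conclusion}\label{sec:con}

We have established the following.
\begin{itemize}
\item The Archimedean algorithm of \cite{DXZ13} stops at degree $\Theta(L)$ in the worst case, and its extension to private variables stops at degree $\Theta(L^3)$.
\item Allowing products of constraints within each system lowers these orders to $\Theta(\sqrt L)$ and $\Theta(L^2)$. The interpolants themselves need degree $\Theta(\sqrt L)$ and $\Theta(L)$.
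\item Without the Archimedean condition, cone witnesses capture strict polynomial separation when all variables are common, but not otherwise.
\end{itemize}

Our bounds are sharp in the margin and in the bit length only. The hidden constants come from quantifier elimination and from the general Positivstellensatz. They may be very large, and their true dependence on $n$, $s$ and $d$ remains open. We have also bounded only the size of the SDPs, and not the numerical precision needed to solve them.

\begin{thebibliography}{99}

\bibitem{AAB99} Acquistapace, F., Andradas, C., Broglia, F.: Separation of semialgebraic sets. J. Amer. Math. Soc. 12, 703--728 (1999)

\bibitem{BRS95} Beigel, R., Reingold, N., Spielman, D.: PP is closed under intersection. J. Comput. Syst. Sci. 50, 191--202 (1995)

\bibitem{Blo26} Blomenhofer, A.T., Gribling, S., Henrion, D., Korda, M., Kumar, P., Magron, V., Slot, L., Vargas, L.F., Vera, J.: Optimal degree bounds for sum-of-squares representations. arXiv:2610.24638 (2026)

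\bibitem{BCR98} Bochnak, J., Coste, M., Roy, M.-F.: Real Algebraic Geometry. Springer (1998)

\bibitem{BE95} Borwein, P., Erd\'elyi, T.: Polynomials and Polynomial Inequalities. Springer (1995)

\bibitem{Bro88} Br\"ocker, L.: On the separation of basic semialgebraic sets by polynomials. Manuscripta Math. 60, 497--508 (1988)

\bibitem{DXZ13} Dai, L., Xia, B., Zhan, N.: Generating non-linear interpolants by semidefinite programming. In: CAV 2013. arXiv:1302.4739

\bibitem{Gan20} Gan, T., Xia, B., Xue, B., Zhan, N., Dai, L.: Nonlinear Craig interpolant generation. In: CAV 2020. arXiv:1903.01297

\bibitem{JP01} Jacobi, T., Prestel, A.: Distinguished representations of strictly positive polynomials. J. Reine Angew. Math. 532, 223--235 (2001)

\bibitem{KLLMN22} Korda, M., Lasserre, J.-B., Lazarev, A., Magron, V., Naldi, S.: Urysohn in action: separating semialgebraic sets by polynomials. arXiv:2207.00570 (2022)

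\bibitem{KMR24} Korda, M., Magron, V., R\'{\i}os-Zertuche, R.: Convergence rates for sums-of-squares hierarchies with correlative sparsity. Math. Program. (2024). doi:10.1007/s10107-024-02071-6

\bibitem{Las06} Lasserre, J.-B.: Convergent SDP-relaxations in polynomial optimization with sparsity. SIAM J. Optim. 17, 822--843 (2006)

\bibitem{LPR20} Lombardi, H., Perrucci, D., Roy, M.-F.: An elementary recursive bound for effective Positivstellensatz and Hilbert's 17th problem. Mem. Amer. Math. Soc. 263 (2020)

\bibitem{McM03} McMillan, K.L.: Interpolation and SAT-based model checking. In: CAV 2003

\bibitem{New64} Newman, D.J.: Rational approximation to $|x|$. Michigan Math. J. 11, 11--14 (1964)

\bibitem{PR00} Powers, V., Reznick, B.: Polynomials that are positive on an interval. Trans. Amer. Math. Soc. 352, 4677--4692 (2000)

\bibitem{She13} Sherstov, A.A.: The intersection of two halfspaces has high threshold degree. SIAM J. Comput. 42, 2329--2374 (2013)

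\bibitem{Wu24} Wu, H., Wang, J., Xia, B., Li, X., Zhan, N., Gan, T.: Nonlinear Craig interpolant generation over unbounded domains by separating semialgebraic sets. In: FM 2024. arXiv:2407.00625

\bibitem{ZG26} Zhao, Y., Gan, T.: Sharp degree bounds for Putinar certificates in terms of the positivity margin via analytic sums of squares. arXiv:2610.26976 (2026)

\end{thebibliography}
\end{document}
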